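\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\begin{document}

\title[Green functions with colliding poles]
{A short proof of the convergence of Green functions with colliding poles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\I_\eps$ be the ideal of $N$ distinct points of a bounded pseudoconvex
domain in $\C^n$, and let the points collide as $\eps\to0$. Rashkovskii and
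Thomas showed, for hyperconvex domains, that if each power $\I_\eps^p$ has a
limit $\I_{(p)}$, then the pluricomplex Green functions $G_{\I_\eps}$ tend to
the regularized supremum $g$ of the functions $p^{-1}G_{\I_{(p)}}$. We derive
their theorem from the maximum principle and Ohsawa--Takegoshi extension from a
single point, without Monge--Amp\`ere measures or multiplicities of ideals. The
same argument gives the bounds $(p+n-1)\,g\le G_{\I_{(p)}}\le p\,g$.
\end{abstract}

\keywords{pluricomplex Green function, limits of ideals, $L^2$ extension}
\subjclass[2020]{32U35, 32U05}

\maketitle

\section{Introduction}

To a finite subset of a bounded domain $\Om\subset\C^n$ one attaches its
pluricomplex Green function, the largest nonpositive plurisubharmonic function
with a logarithmic pole at each point of the set \cite{Lel}. More generally, an
ideal $\I$ of holomorphic functions has a Green function $G_\I$, whose
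singularities are prescribed by the generators of $\I$ \cite{RaSi}.

Suppose that $N$ poles, depending on a parameter $\eps$, merge into one point,
and let $\I_\eps$ be their ideal. Magn\'usson, Rashkovskii, Sigurdsson and
Thomas \cite{MRST} found that the limit of the ideals $\I_\eps$ does not in
general determine the limit of the Green functions. Rashkovskii and Thomas
\cite[Theorem 1.1]{RT} then proved that the limits of all the powers
$\I_\eps^p$ do determine it. The purpose of this note is to give a short proof
of their theorem, in the following somewhat stronger form.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain, and let $A\subset\C$
satisfy $0\in\overline A\setminus A$. For $\eps\in A$, let $\I_\eps$ be the
ideal of all $f\in\cO(\Om)$ that vanish at $N$ distinct points
$a_1(\eps),\dots,a_N(\eps)$ of $\Om$. Suppose that $a_j(\eps)\to a\in\Om$ for
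every $j$ and $\I_\eps^p\to\I_{(p)}$ for every $p\in\N$, as $A\ni\eps\to0$.
Then $g=\lim_{\eps\to0}G_{\I_\eps}$ exists at each point of $\Om$, the
convergence is uniform outside any neighborhood of $a$, and
\begin{equation}\label{eq:bounds}
(p+n-1)\,g\le G_{\I_{(p)}}\le p\,g,\qquad p\in\N.
\end{equation}
Consequently, for all $z\in\Om$,
\begin{equation}\label{eq:formula}
\lim_{\eps\to0}G_{\I_\eps}(z)=\sup_{p\in\N}\,p^{-1}G_{\I_{(p)}}(z)
=\limsup_{y\to z}\,\sup_{p\in\N}\,p^{-1}G_{\I_{(p)}}(y).
\end{equation}
\end{theorem}

Hyperconvex domains are pseudoconvex, so this contains the statement of
\cite{RT}.

The proof in \cite{RT} has two parts. An equicontinuity argument shows that
$L^1_{\rm loc}$ convergence of the Green functions is locally uniform away from
$a$; this part was later generalized by Nguyen Quang Dieu and Thomas \cite{NT}.
Each limit point is then bounded from below by the right-hand side of
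\eqref{eq:formula}, and equality is obtained by showing that both functions
have Monge--Amp\`ere mass $N$. That step uses the stability of length under
limits, the equality between residual mass and Hilbert--Samuel multiplicity,
Musta\c{t}\u{a}'s volume formula for graded families \cite{Mu}, convergence
theorems for the Monge--Amp\`ere operator, and a domination principle.

We replace both parts by a direct upper bound for $G_{\I_\eps}$. The
Ohsawa--Takegoshi theorem provides a function in $\I_\eps^p$ that equals
$\exp\big((p+n-1)G_{\I_\eps}\big)$ at a chosen point and whose $L^2$ norm is
bounded independently of the poles. Such functions form a normal family, and
their limits lie in $\I_{(p)}$. Together with an elementary lower bound, this
confines all the $G_{\I_\eps}$ with $\eps$ small to a band of relative width
$O(1/p)$, which gives both the existence and the value of the limit. Apart from
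the extension theorem, we use only textbook facts on holomorphic and
plurisubharmonic functions.

The individual devices are known. Approximation by means of one-point extension
is due to Demailly \cite[Proposition 3.1]{De}. It was applied to Green
functions by Nivoche \cite{Ni}, and in \cite[Section 3]{NT}, the closest
earlier work, it serves to approximate a limit of multipole Green functions
that is already assumed to exist. Our lower bound is a form of
\cite[Proposition 1.5]{MRST}, and the idea of absorbing additive constants on a
small sphere comes from \cite[Lemma 4.5]{MRST}; we prove what we need of both.
Inequalities of the shape \eqref{eq:bounds} go back to Waldschmidt \cite{Wa},
for degrees of polynomials with multiple zeros on a finite set, and they also
occur for tame singularities \cite[Lemma 5.9]{BFJ}, \cite[Section 4.2]{Ra}.
What we add is the use of the extension theorem, uniformly in $\eps$, to
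compare $G_{\I_\eps}$ with the limit ideals.

The proof occupies Sections \ref{spheres} and \ref{proofmain}. Section
\ref{examples}, which is not needed for it, discusses the number $n-1$ in
\eqref{eq:bounds} and non-radical ideals.

\section{Basic notions}\label{basic}

We write $V(\I)$ for the zero set of an ideal $\I\subset\cO(\Om)$, $\m_b$ for
the ideal of a point $b\in\Om$, $\|\cdot\|$ for the Euclidean norm, and
$B_\delta=\{z\in\C^n:\|z\|<\delta\}$.

\begin{defn}[\cite{MRST}]\label{convid}
Ideals $\J_\eps\subset\cO(\Om)$ \emph{converge} to an ideal $\J$ if
\begin{enumerate}
\item[(i)] each $f\in\J$ is the locally uniform limit, as $\eps\to0$, of some
functions $f_\eps\in\J_\eps$;
\item[(ii)] whenever $\eps_k\to0$ and $f_k\in\J_{\eps_k}$ converge locally
uniformly, the limit belongs to $\J$.
\end{enumerate}
\end{defn}

In the language of \cite{MRST,RT}, this says that
$\liminf\J_\eps=\limsup\J_\eps=\J$.

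\begin{defn}[\cite{RaSi}]
Let $\F_\I$ be the class of nonpositive $u\in\PSH(\Om)$ such that
$u\le\log\|\phi_b\|+O(1)$ near each $b\in V(\I)$, where $\phi_b$ is a tuple of
local generators of $\I$ at $b$. The \emph{Green function} of $\I$ is
$G_\I=\sup\{u:u\in\F_\I\}$.
\end{defn}

From now on we work under the hypotheses of Theorem \ref{main} and abbreviate
$a_j=a_j(\eps)$, $\F_\eps=\F_{\I_\eps}$, $G_\eps=G_{\I_\eps}$. After a
translation and a dilation, $a=0$ and $\operatorname{diam}\Om\le1$. We fix
$r>0$ with $\overline{B_{2r}}\subset\Om$ and consider only those $\eps$ for
which all the poles lie in $B_{r/2}$.

Since $\Om$ is pseudoconvex, $\m_b$ is generated by the coordinates of $z-b$
\cite[Theorem 7.2.9]{Ho}. By iteration, $\m_b^p$ consists of all functions
vanishing to order at least $p$ at $b$. The ideals $\m_{a_j}$ are pairwise
comaximal, so
\begin{equation}\label{eq:powers}
\I_\eps^p=\prod_j\m_{a_j}^p
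=\{f\in\cO(\Om):\ \operatorname{ord}_{a_j}f\ge p,\ 1\le j\le N\}.
\end{equation}

We also recall why $G_\eps\in\F_\eps$ and
\begin{equation}\label{eq:rough}
\sum_j\log\|z-a_j\|\le G_\eps(z)\le\min_j\log\frac{\|z-a_j\|}{r},
\qquad z\in\Om.
\end{equation}
The sum on the left belongs to $\F_\eps$. Each $u\in\F_\eps$ satisfies the
bound on the right, by the maximum principle for $u-\log(\|z-a_j\|/r)$ on the
complex discs of radius $r$ centered at $a_j$. This bound passes to the upper
regularization of $G_\eps$, which therefore lies in $\F_\eps$ and equals
$G_\eps$. In particular, if all the poles lie in $B_{\delta/2}$, then
\begin{equation}\label{eq:rough2}
N\log\frac{\|z\|}{2}\le G_\eps(z)\le\log\frac{2\|z\|}{r},
\qquad z\in\Om\setminus B_\delta.
\end{equation}

Our main tool is the Ohsawa--Takegoshi theorem for a single point.

\begin{theorem}[\cite{OT}; see the proof of Proposition 3.1 in \cite{De}]
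\label{OT}
For a bounded pseudoconvex domain $\Om\subset\C^n$ there is a constant $C_0$,
depending only on $n$ and $\operatorname{diam}\Om$, with the following
property. If $\varphi\in\PSH(\Om)$, $w\in\Om$ and $\varphi(w)>-\infty$, then
some $f\in\cO(\Om)$ satisfies
$$
f(w)=e^{\varphi(w)},\qquad \int_\Om|f|^2e^{-2\varphi}\,dV\le C_0^2.
$$
\end{theorem}

\section{Estimates on small spheres}\label{spheres}

Fix $p\in\N$. Let $E$ be the finite-dimensional space of those polynomials of
degree at most $Np$ that belong to $\I_{(p)}$, and let
$\psi=(\psi_1,\dots,\psi_l)$ be a basis of $E$.

\begin{prop}\label{key}
There is a constant $C=C(p)$ such that, for each $\delta\in(0,r)$, the
inequalities
\begin{equation}\label{eq:key}
(p+n-1)\,G_\eps-C\le\log\|\psi\|\le p\,G_\eps+C
\qquad\text{on }\partial B_\delta
\end{equation}
hold for all sufficiently small $\eps$.
\end{prop}

How small $\eps$ has to be depends on $\delta$, but $C$ does not. We prove the
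proposition after two elementary lemmas. The first is a maximum principle on
either side of the sphere.

\begin{lemma}\label{max}
Let $\delta\le r$, let all the poles lie in $B_\delta$, and let
$u\in\PSH(\Om)$ satisfy $u\le G_\eps$ on $\partial B_\delta$.
\begin{enumerate}
\item[(a)] If $u\le0$ on $\Om$, then $u\le G_\eps$ on $\Om\setminus B_\delta$.
\item[(b)] If $u\le\log\|z-a_j\|+O(1)$ near each $a_j$, then $u\le G_\eps$ on
$B_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $G_\eps$ by $\max(u,G_\eps)$ outside $\overline{B_\delta}$ in case (a),
and inside $B_\delta$ in case (b). The resulting function is plurisubharmonic
by the usual gluing lemma. It is nonpositive (in case (b), because $u\le0$ on
$\partial B_\delta$ and hence on $B_\delta$), and it has the required poles. So
it belongs to $\F_\eps$ and does not exceed $G_\eps$.
\end{proof}

The second lemma says that $\psi$ controls the whole limit ideal.

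\begin{lemma}\label{gen}
We have $V(\I_{(p)})=\psi^{-1}(0)=\{0\}$, and there is a constant $M$ such that
\begin{equation}\label{eq:gen}
|f(z)|\le M\,\|f\|_{L^2(B_{2r})}\,\|\psi(z)\|,
\qquad f\in\I_{(p)},\ z\in B_r.
\end{equation}
In particular, $\F_{\I_{(p)}}$ consists of the nonpositive $u\in\PSH(\Om)$ with
$u\le\log\|\psi\|+O(1)$ near $0$.
\end{lemma}

\begin{proof}
Put $d=Np$. Given a monomial of degree $d$, split its linear factors into $N$
groups of $p$, and in the $j$-th group replace each coordinate of $z$ by the
same coordinate of $z-a_j$. This gives elements of $\I_\eps^p$ that tend to the
monomial. Hence $\m_0^d\subset\I_{(p)}$, and since each $z_i^d$ lies in $E$, we
have $\|z\|^d\le{\rm const}\cdot\|\psi(z)\|$. On the other hand, every
$f\in\I_{(p)}$ vanishes at $0$, because $f(0)=\lim f_\eps(a_1)$ with $f_\eps$
as in Definition \ref{convid}(i). This proves the first assertion.

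Write $f\in\I_{(p)}$ as $T+R$, where $T$ is its Taylor polynomial of degree
$d-1$ at $0$. Then $R\in\m_0^d\subset\I_{(p)}$, so $T\in E$. By the Cauchy
estimates, the derivatives of $f$ of order at most $d$ are bounded on $B_r$ by
a fixed multiple of $\|f\|_{L^2(B_{2r})}$. The same is then true of the
coordinates of $T$ in the basis $\psi$ and, by Taylor's formula, of
$|R(z)|/\|z\|^d$ on $B_r\setminus\{0\}$. This gives \eqref{eq:gen}. As the
$\psi_i$ belong to $\I_{(p)}$, it follows that any tuple of local generators at
$0$ has norm comparable to $\|\psi\|$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{The right-hand inequality.} By Definition \ref{convid}(i), there are
tuples $\psi^\eps$ with entries in $\I_\eps^p$ that tend to $\psi$ locally
uniformly. On $\partial B_r$ they are uniformly bounded for small $\eps$, while
$G_\eps\ge N\log(r/2)$ there by \eqref{eq:rough2}. So for some constant $C_1$
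and all small $\eps$,
$$
p^{-1}\big(\log\|\psi^\eps\|-C_1\big)\le G_\eps
$$
on $\partial B_r$, and hence on $B_r$ by Lemma \ref{max}(b). Since $\psi$ has
no zero on $\partial B_\delta$, we have $\|\psi\|\le2\|\psi^\eps\|$ there for
small $\eps$. Thus any $C\ge C_1+\log2$ will do.

\emph{The left-hand inequality.} Put $m=p+n-1$ and take any $C$ with
$e^C>MC_0$. If the assertion fails for some $\delta$, there are $\eps_k\to0$
and $w_k\in\partial B_\delta$ with
$mG_{\eps_k}(w_k)>\log\|\psi(w_k)\|+C$. Theorem \ref{OT}, applied to
$\varphi=mG_{\eps_k}$, gives $f_k\in\cO(\Om)$ such that
\begin{equation}\label{eq:fk}
|f_k(w_k)|>e^C\|\psi(w_k)\|,\qquad
\int_\Om|f_k|^2e^{-2mG_{\eps_k}}\,dV\le C_0^2.
\end{equation}
Let $\nu$ be the order of $f_k$ at a pole $a_j=a_j(\eps_k)$. By
\eqref{eq:rough}, the function $|f_k|^2\|z-a_j\|^{-2m}$ is integrable. In polar
coordinates this forces $\int_0^1t^{2\nu-2m+2n-1}\,dt<\infty$, that is,
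$\nu>m-n=p-1$. So $f_k\in\I_{\eps_k}^p$ by \eqref{eq:powers}.

As $G_{\eps_k}\le0$, we also have $\|f_k\|_{L^2(\Om)}\le C_0$. Along a
subsequence, then, $f_k\to f$ locally uniformly on $\Om$ and
$w_k\to w\in\partial B_\delta$. Definition \ref{convid}(ii) gives
$f\in\I_{(p)}$, so \eqref{eq:fk} and \eqref{eq:gen} yield
$$
e^C\|\psi(w)\|\le|f(w)|\le MC_0\|\psi(w)\|.
$$
Since $\psi(w)\ne0$, this contradicts the choice of $C$.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence of the limit.} Fix $\rho\in(0,r)$ and $p\in\N$, and let $\psi$
and $C$ be as in Proposition \ref{key}. Choose $\delta\in(0,\rho)$ with
$\log(2\delta/r)\le-2C$. For all sufficiently small $\eps$ and $\eps'$, the
estimates \eqref{eq:rough2} and \eqref{eq:key} give
$$
(p+n)\,G_\eps\le(p+n-1)\,G_\eps-2C\le\log\|\psi\|-C\le p\,G_{\eps'}
\qquad\text{on }\partial B_\delta.
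$$
By Lemma \ref{max}(a), $(p+n)\,G_\eps\le p\,G_{\eps'}$ on all of
$\Om\setminus B_\delta$. Using \eqref{eq:rough2} once more, we get
$$
G_\eps-G_{\eps'}\le-\frac np\,G_\eps\le\frac{nN}{p}\log\frac2\rho
\qquad\text{on }\Om\setminus B_\rho.
$$
Here $\eps$ and $\eps'$ can be exchanged, and $p$ is arbitrary. So the
functions $G_\eps$ satisfy the uniform Cauchy criterion on each set
$\Om\setminus B_\rho$; let $g$ be their limit. By \eqref{eq:rough},
$g(z)\le\log(\|z\|/r)$ and $G_\eps(0)\to-\infty$. Setting $g(0)=-\infty$, we
obtain a nonpositive plurisubharmonic function on $\Om$ to which $G_\eps$
converges everywhere.

\emph{Its value.} Letting $\eps\to0$ in \eqref{eq:key}, for each $\delta$,
gives
$$
(p+n-1)\,g-C\le\log\|\psi\|\le p\,g+C\qquad\text{on }B_r.
$$
By Lemma \ref{gen}, the first inequality means that
$(p+n-1)\,g\in\F_{\I_{(p)}}$. Hence $(p+n-1)\,g\le G_{\I_{(p)}}$.

Next, let $u\in\F_{\I_{(p)}}$ and $0<t<p$. By the second inequality,
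$u\le p\,g+O(1)$ near $0$. Since $g(z)\to-\infty$ as $z\to0$, we have
$u\le t\,g-1$ on $\partial B_\delta$ for every small $\delta$. For such a
$\delta$ and all small $\eps$, uniform convergence gives $u\le t\,G_\eps$ on
$\partial B_\delta$, and Lemma \ref{max}(a) extends this to
$\Om\setminus B_\delta$. Let $\eps\to0$, then $\delta\to0$, then $t\to p$. We
find $u\le p\,g$ on $\Om\setminus\{0\}$, and $u(0)=-\infty$. Hence
$G_{\I_{(p)}}\le p\,g$, and \eqref{eq:bounds} is proved.

Dividing \eqref{eq:bounds} by $p$ shows that $\sup_pp^{-1}G_{\I_{(p)}}=g$.
Finally, $\limsup_{y\to z}g(y)=g(z)$ because $g$ is plurisubharmonic, and
\eqref{eq:formula} follows.
\end{proof}

\section{An example and remarks}\label{examples}

\begin{exam}
\emph{The shift $n-1$ in \eqref{eq:bounds} cannot be replaced by a smaller
number depending only on $n$.} We use a configuration that is familiar from
interpolation theory \cite{CY} and as a test case for Waldschmidt's inequality.

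Take $s>n$ affine functions $L_1,\dots,L_s$ on $\C^n$ in general position, and
let $S$ be the set of the $\binom sn$ points at which $n$ of them vanish. Let
$\I_\eps$ be the ideal of $\eps S$ in the unit polydisk. All its powers
converge, by \cite[Example 5.8]{RT}. The functions
$\prod_i\eps L_i(z/\eps)\in\I_\eps^n$ tend to a nonzero homogeneous polynomial
$P$ of degree $s$, so
$$
n\,g\ge G_{\I_{(n)}}\ge\log|P|+O(1).
$$

A product of $s-n$ distinct $L_i$ is nonzero at exactly one point of $S$, and
each point occurs in this way. Therefore evaluation on $S$ is bijective on the
polynomials of degree at most $s-n$, a space of dimension $\binom sn$. If
$f_\eps\in\I_\eps$ converge, their Taylor polynomials $T_\eps$ of degree $s-n$
satisfy $T_\eps(\eps b)=O(|\eps|^{s-n+1})$ for $b\in S$. The coefficients of
$T_\eps(\eps z)$ then obey the same bound, and so $T_\eps\to0$. Thus
$\I_{(1)}\subset\m_0^{s-n+1}$, and
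$$
G_{\I_{(1)}}\le(s-n+1)\log\|z\|+O(1).
$$
Now suppose that $c\,g\le G_{\I_{(1)}}$ with $c>0$. Restricting to a line
through $0$ on which $P\not\equiv0$, we get $c\ge n(s-n+1)/s$. As
$s\to\infty$, this tends to $n$, the constant in \eqref{eq:bounds} for $p=1$.
\end{exam}

We close with two remarks on the hypotheses.

\medskip

1. For a given $p$, Section \ref{spheres} uses the convergence of the $p$-th
powers only. So if $\I_\eps^p$ converges for infinitely many $p$, the limit $g$
still exists, and \eqref{eq:bounds} holds for those $p$.

\medskip

2. The last question in \cite{RT} concerns non-radical ideals. Allow
repetitions among the points $a_1,\dots,a_N$, and let $\I_\eps$ be any ideals
with convergent powers such that
$\prod_j\m_{a_j}\subset\I_\eps\subset\bigcap_j\m_{a_j}$. Theorem \ref{main}
remains true, at the cost of quoting two more results. The inclusions suffice
for \eqref{eq:rough} and Lemma \ref{gen}, and they make membership in
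$\I_\eps^p$ a local condition at the poles. The relation $G_\eps\in\F_\eps$ is
now a theorem of \cite{RaSi}. Lemma \ref{max} follows from it as before, with
the singularities in (b) being those prescribed by $\I_\eps$. The count of
vanishing orders after \eqref{eq:fk} is replaced by Skoda's theorem
\cite[Theorem 9.6.21]{La}: if $\phi$ generates an ideal $\J$ of finite
codimension in the local ring at $b$, and $|f|^2\|\phi\|^{-2(p+n-1)}$ is
integrable near $b$, then the germ of $f$ lies in $\J^p$. The rest of the proof
is unchanged.

\end{document}
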